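# Minimax rate of testing for sparse covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ Gaussian observations in dimension $p$, we test the hypothesis that their covariance matrix is the identity. Under the alternative, it differs from the identity in at most $s$ entries per row and is separated from it in the operator norm. We prove that the non-asymptotic minimax rate of testing is
$$s\sqrt{\frac1n\log\Big(1+\sqrt{p\log(ep/s)/s^3}\Big)}$$
whenever this quantity is smaller than a constant, which allows $p$ to be much larger than $n$. The rate has an elbow near $s=p^{1/3}$. Below the elbow, testing is as hard as estimating the whole matrix, and we deduce the minimax rate of estimation of the largest eigenvalue. Above it, testing is easier, but low-degree polynomials do not achieve the gain.

## 1. Introduction

Covariance matrices with few nonzero entries in each row are a basic model of high-dimensional statistics. The usual loss for them is the operator norm, since it controls eigenvalues and principal components. Estimation in this setting was introduced by Bickel and Levina (2008) and El Karoui (2008). Cai and Zhou (2012) showed that the minimax rate of estimation is $s\sqrt{\log(p)/n}$, under conditions on the sparsity $s$, the dimension $p$ and the sample size $n$.

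Minimax rates of testing are known for several other alternatives. Cai and Ma (2013) treat unstructured alternatives in the Frobenius norm. Cai, Liu and Xia (2013) and Chen, Guo and Qiu (2023) study sparse alternatives asymptotically, with separation measured by the size of individual entries. Fan, Rigollet and Wang (2015) consider the Frobenius norm and row norms of sparse matrices. Berthet and Rigollet (2013) and Cai, Ma and Wu (2015) treat sparse low-rank perturbations, and Knight and Chhor (2026) give non-asymptotic rates for a planted submatrix in white noise. To our knowledge, the rate of testing for row-sparse matrices in the operator norm has remained unknown, and the available bounds differ by a power of $p$. We determine this rate.

We observe
$$X_1,\dots,X_n\ \text{ i.i.d. }\ \mathcal N(0,\Sigma),\qquad \Sigma=I+\Delta\in\mathbb R^{p\times p}. \tag{1}$$
Their joint law is $\mathbf P_\Sigma$, and $\hat\Sigma=n^{-1}\sum_i X_iX_i^T$.

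We use the following notation. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\langle\cdot,\cdot\rangle$ is the trace inner product. For a set $S$ of index pairs, $A_S$ is the matrix $A$ with the entries outside $S$ replaced by zero. We put
$$\|A\|_{(K)}=\max_{|S|\le K}\|A_S\|_F,\qquad \Lambda_k(A)=\max_{|J|\le k}\|A_{J\times J}\|.$$
For $s\in\{1,\dots,p\}$, let $B_0(s)$ be the set of symmetric $p\times p$ matrices with at most $s$ nonzero entries in each row. Unless stated otherwise, $C$ denotes absolute constants that may change from line to line.

The problem is to test
$$H_0:\Sigma=I\quad\text{against}\quad H_1:\Sigma\in\Theta(s,\tau)=\{\Sigma\succeq0:\ \Sigma-I\in B_0(s),\ \|\Sigma-I\|\ge\tau\}.$$
Its minimax risk is
$$\mathcal R_{s,\tau}=\inf_\Psi\Big\{\mathbf P_I(\Psi=1)+\sup_{\Sigma\in\Theta(s,\tau)}\mathbf P_\Sigma(\Psi=0)\Big\},$$
where $\Psi$ ranges over all tests. We call $\lambda$ the *minimax rate of testing* if for every $\varepsilon\in(0,1)$ there are $A_\varepsilon,a_\varepsilon>0$, depending only on $\varepsilon$, such that:

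- (i) *(upper bound)* $\mathcal R_{s,A\lambda}\le\varepsilon$ whenever $A\ge A_\varepsilon$ and $A\lambda\le1$;
- (ii) *(lower bound)* $\mathcal R_{s,A\lambda}\ge1-\varepsilon$ whenever $0<A\le a_\varepsilon$ and $\lambda\le1$.

Set $L=\log(ep/s)$. Previously known results give
$$sL\ \lesssim\ n\lambda^2\ \lesssim\ \min\big(s^2\log(ep),\,p\big). \tag{2}$$
The left inequality is the bound of Cai, Ma and Wu (2015) for an $s$-sparse spike. The right one follows from testing with the largest entry or the operator norm of $\hat\Sigma-I$. We prove that
$$\lambda=\sqrt{\frac{\psi(s,p)}n},\qquad \psi(s,p)=s^2\log(1+\gamma),\qquad \gamma=\sqrt{\frac{pL}{s^3}}. \tag{3}$$
Equivalently, up to absolute constants,
$$\psi(s,p)\asymp\begin{cases}s^2\log\big(e(pL)^{1/3}/s\big)&\text{if } s^3\le pL,\\ \sqrt{psL}&\text{if } s^3>pL.\end{cases} \tag{4}$$
Neither side of (2) is sharp in general. For $s=\sqrt p$, they are of order $p^{1/2}\log p$ and $p$, while $\psi\asymp p^{3/4}\sqrt{\log p}$.

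Our starting point is the method of Carpentier, Collier, Comminges, Tsybakov and Wang (2019) for sparse regression, which extends Collier, Comminges and Tsybakov (2017). They test by estimating a quadratic functional, with a threshold so low that about $K^2$ noise coordinates survive when $K$ coordinates carry signal. Correlations between the coordinates then enter only through a norm of the noise covariance. We apply this idea to the $p^2$ entries of $\hat\Sigma$. A deterministic inequality shows that the resulting statistic detects every alternative missed by the sparse eigenvalue statistic of Berthet and Rigollet (2013).

For the lower bound, we plant a sparse signed graph on hidden coordinates. This prior is related to those of Butucea and Ingster (2013) and Arias-Castro and Verzelen (2014). The second moment of the likelihood ratio involves a determinant. We factor it row by row, which reduces the problem to overlap computations of the kind used for sparse regression.

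We do not identify the rate when $\lambda>1$. Our optimal test is not computable in polynomial time, and Theorem 6 gives evidence that this cannot be avoided.

## 2. Upper bounds on the minimax rates

We first estimate a quadratic functional of $\Delta$. We then turn the estimator into an upper confidence bound for $\|\Delta\|$, and finally into a test.

Fix an integer $K\ge1$ and let $\nu=\min(K,p)$. As in Fan, Rigollet and Wang (2015), we split the sample. Take three disjoint groups of $\lfloor n/3\rfloor$ observations, and let $D^{(i)}$ be the sample covariance matrix of group $i$ minus $I$. Let $\hat S$ consist of the $\nu^2$ index pairs with the largest $|D^{(1)}_{jl}|$. Define
$$\hat Q=\sum_{(j,l)\in\hat S}D^{(2)}_{jl}D^{(3)}_{jl},\qquad \hat N=\sqrt{\max(\hat Q,0)}.$$
Keeping $\nu^2$ entries is a scale-free version of the threshold of Carpentier et al. (2019).

**Theorem 1.** *Let $n\ge\max(3,\log(1+p/K))$. Then, for every $\Sigma$,*
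$$\mathbf E_I[\hat N^2]\le C\,\frac{K\log(1+p/K)}n,\qquad \mathbf E_\Sigma\big[(\|\Delta\|_{(K)}-2\hat N)_+^2\big]\le C\|\Sigma\|^2\,\frac{K\log(1+p/K)}n.$$

From now on $\psi=\psi(s,p)$, and $\lambda$ is given by (3). Take $k=\lceil\psi/L\rceil$ and $K=ks$, and set
$$\hat T=\Lambda_{2k}(\hat\Sigma-I)+8\sqrt{s/k}\;\hat N.$$

**Theorem 2.** *Let $n\ge\max(3,2\psi)$. Then $\mathbf E_I[\hat T^2]\le C\lambda^2$. Moreover, if $\Delta\in B_0(s)$, then*
$$\mathbf E_\Sigma\big[(\|\Delta\|-\hat T)_+^2\big]\le C\|\Sigma\|^2\lambda^2.$$

Theorems 1 and 2 are proved in Section 4.2.

Let $A\ge4$ and $A\lambda\le1$. Then $n\ge16\psi\ge4$ by Lemma 3 below, so Theorem 2 applies. Consider the test $\Psi^*=\mathbb 1\{\hat T>A\lambda/2\}$. By Markov's inequality, $\mathbf P_I(\Psi^*=1)\le 4C/A^2$. For $\Sigma\in\Theta(s,A\lambda)$, we use $\|\Sigma\|\le1+\|\Delta\|$ and obtain
$$\mathbf P_\Sigma(\Psi^*=0)\le\mathbf P_\Sigma\big(\|\Delta\|-\hat T\ge\|\Delta\|/2\big)\le4C\lambda^2\Big(1+\frac1{A\lambda}\Big)^2\le\frac{16C}{A^2}.$$
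This gives property (i).

**Theorem 3.** *For every $\varepsilon\in(0,1)$ there is $A_\varepsilon>0$ such that $\mathcal R_{s,A\lambda}\le\varepsilon$ whenever $A\ge A_\varepsilon$ and $A\lambda\le1$.*

## 3. Lower bounds on the minimax rates

The lower bound holds for all $n$, $p$ and $s\le p$.

**Theorem 4.** *For every $\varepsilon\in(0,1)$ there is $a_\varepsilon>0$ such that*
$$\mathcal R_{s,\tau}\ge1-\varepsilon\qquad\text{for all }\ 0<\tau\le a_\varepsilon\min(\lambda,1).$$
*This remains true if the alternative is restricted to matrices with $1+\tau\le\|\Sigma\|\le2$.*

The proof is in Section 4.4. Theorems 3 and 4 together give the main result.

**Corollary 1.** *The minimax rate of testing on $B_0(s)$ in the operator norm is given by (3).*

Theorem 4 also bounds the risk of estimating the largest eigenvalue $\|\Sigma\|$. Let $\mathcal F(s)=\{\Sigma\succeq0:\Sigma-I\in B_0(s),\ \|\Sigma\|\le2\}$.

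**Theorem 5.** *There is an absolute constant $c>0$ such that*
$$\inf_{\tilde T}\sup_{\Sigma\in\mathcal F(s)}\mathbf E_\Sigma\big[(\tilde T-\|\Sigma\|)^2\big]\ge c\min(\lambda^2,1),$$
*where the infimum is over all estimators.*

To see this, apply Theorem 4 with $\varepsilon=1/2$ and $\tau=a_{1/2}\min(\lambda,1)$ to the test $\mathbb 1\{\tilde T>1+\tau/2\}$. One of its two errors has probability at least $1/4$, and on that error $|\tilde T-\|\Sigma\||\ge\tau/2$.

**Corollary 2.** *Let $s\le p^\beta$ with $\beta<1/3$, and let $\lambda\le1$. The minimax mean squared risk of estimating $\|\Sigma\|$ on $\mathcal F(s)$ is of order $s^2\log(ep)/n$, with constants depending only on $\beta$.*

Here $\psi\asymp s^2\log(ep)$, so the lower bound is Theorem 5. For the upper bound, let $\tilde\Delta$ minimize $\|\tilde\Delta-(\hat\Sigma-I)\|_{(1)}$ over $B_0(s)$. Then $\|\tilde\Delta-\Delta\|\le4s\|\hat\Sigma-\Sigma\|_{(1)}$. Lemma 1(b) shows that $\|I+\tilde\Delta\|$ attains the rate.

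The next result concerns tests based on polynomials of low degree, a standard proxy for efficient algorithms (Hopkins, 2018; Kunisky, Wein and Bandeira, 2019).

**Theorem 6.** *For every $\varepsilon\in(0,1)$ there is $a>0$ with the following property. Let $D\ge1$ be an integer, let $0<\tau\le1/12$, and suppose that*
$$n\tau^2\le a\min\Big(s^2,\ \frac{p}{\sqrt{D\log(ep)}}\Big).$$
*Then there is a prior $\Pi$ on $\Theta(s,\tau)$ such that every polynomial $f$ of degree at most $D$ in the observations satisfies*
$$\Big|\int\mathbf E_\Sigma f\,\Pi(d\Sigma)-\mathbf E_If\Big|\le\varepsilon\sqrt{\operatorname{Var}_If}.$$

The proof is in Section 4.5. Thus polynomials of polylogarithmic degree improve the upper bound in (2) by at most logarithmic factors. For $s=p^\beta$ with $1/3<\beta<1$, that bound exceeds $\psi$ by a power of $p$.

**Remark 1.** The rate is the same for testing $\Sigma_1=\Sigma_2$ from two independent samples of size $n$, when both matrices are unknown, have norm at most 2, and $\Sigma_1-\Sigma_2\in B_0(s)$. Replace each sample covariance matrix minus $I$ by the difference of the two sample covariance matrices. The proofs of Theorems 1 and 2 use the noise only through Lemma 1, which holds for this difference with other constants. For the lower bound, take $\Sigma_2=I$.

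## 4. APPENDIX

### 4.1. Preliminary lemmas for the proofs of Theorems 1 and 2

The first lemma collects standard bounds on the noise.

**Lemma 1.** *Let $\Xi=\hat\Sigma-\Sigma$ and $h(x)=x/n+x^2/n^2$. Then:*

*(a) $\mathbf E\langle\Xi,A\rangle^2\le2\|\Sigma\|^2\|A\|_F^2/n$ for every matrix $A$;*

*(b) $\mathbf E\|\Xi\|_{(K)}^2\le C\|\Sigma\|^2K\,h(\log(ep^2/K))$ for $1\le K\le p^2$;*

*(c) $\mathbf E\Lambda_k(\Xi)^2\le C\|\Sigma\|^2h(k\log(ep/k))$ for $1\le k\le p$.*

**Proof.** In (a) we may take $A$ symmetric. The left side then equals $2\operatorname{tr}(A\Sigma A\Sigma)/n$.

For (b), Bernstein's inequality gives $(\mathbf E|\Xi_{jl}|^r)^{2/r}\le C\|\Sigma\|^2h(r)$ for $r\ge2$. By Hölder's inequality,
$$\|\Xi\|_{(K)}^2\le K^{1-2/r}\Big(\sum_{j,l}|\Xi_{jl}|^r\Big)^{2/r}.$$
Apply Jensen's inequality and take $r=2\log(ep^2/K)$.

For (c), fix $J$ with $|J|=k$. With probability at least $1-2e^{-x}$ we have $\|\Xi_{J\times J}\|^2\le C\|\Sigma\|^2h(k+x)$ (Vershynin, 2012, Corollary 5.35). Take a union bound over the at most $(ep/k)^k$ sets $J$, and integrate. ∎

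The second lemma says that a sparse matrix with a large norm has either a large sparse eigenvalue or a large sum of squares.

**Lemma 2.** *For $\Delta\in B_0(s)$ and $1\le k\le p$,*
$$\|\Delta\|\le\Lambda_{2k}(\Delta)+4\sqrt{s/k}\,\|\Delta\|_{(ks)}.$$

**Proof.** Let $\Delta_j$ denote the rows of $\Delta$, and let $J_0$ index $k$ rows of largest Euclidean norm. Put
$$\beta=\sqrt{s/k}\,\Big(\sum_{j\in J_0}\|\Delta_j\|_2^2\Big)^{1/2}\le\sqrt{s/k}\,\|\Delta\|_{(ks)}.$$
For $j\notin J_0$ we have $\|\Delta_j\|_1\le\sqrt s\|\Delta_j\|_2\le\beta$. Hence $\|\Delta_{J_0^c\times J_0^c}\|\le\beta$.

Let $x$ be a unit vector. Let $J$ be the union of $J_0$ and the indices of the $k$ largest $|x_j|$. Write $x=x_J+z$, so that $\|z\|_\infty\le k^{-1/2}$. Then
$$x^T\Delta x=x_J^T\Delta x_J+2x_{J_0}^T\Delta z+(2x_{J\setminus J_0}+z)^T\Delta z.$$
The first term is at most $\Lambda_{2k}(\Delta)$ in modulus. The second is at most $2k^{-1/2}\sum_{j\in J_0}|x_j|\sqrt s\|\Delta_j\|_2\le2\beta$. In the third, both vectors vanish on $J_0$, so it is at most $2\beta$. ∎

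**Lemma 3.** *We have $s\gamma\ge e^{(L-1)/2}$ and $\psi\ge sL/4$. The integer $k=\lceil\psi/L\rceil$ satisfies*
$$k\le p,\qquad k\log(ep/k)\le12\psi,\qquad s^2\log\big(1+p/(ks)\big)\le2\psi.$$

**Proof.** First, $s\gamma\ge\sqrt{p/s}=e^{(L-1)/2}$. Therefore
$$\psi/s\ge\log(1+s\gamma)\ge\max\big(\log2,(L-1)/2\big)\ge L/4.$$
It follows that $s/4\le k\le5\psi/L$, and so $k\log(ep/k)\le5\psi(L+\log4)/L\le12\psi$. Next, $\psi/L\le s^2\gamma/L=\sqrt{ps/L}\le p$. Finally,
$$\frac p{ks}\le\frac{\gamma^2}{\log(1+\gamma)}\le\gamma(1+\gamma),$$
so $1+p/(ks)\le(1+\gamma)^2$. ∎

### 4.2. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Write $D^{(i)}=\Delta+\Xi^{(i)}$. Put $b=\|\Delta_{\hat S}\|_F$ and $v=10\|\Sigma\|^2/n$. Since $\lfloor n/3\rfloor\ge n/5$, Lemma 1(a) gives $\mathbf E\langle\Xi^{(i)},A\rangle^2\le v\|A\|_F^2$.

We have
$$\hat Q-b^2=\langle\Xi^{(2)},\Delta_{\hat S}\rangle+\langle\Xi^{(3)},\Delta_{\hat S}\rangle+\langle\Xi^{(2)}_{\hat S},\Xi^{(3)}\rangle.$$
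Given the first group, these three terms are centered and uncorrelated. The conditional second moment of $\hat Q-b^2$ is therefore at most $2vb^2+v^2\nu^2$.

If $b^2\le v\nu$, we use $(\hat N-b)^2\le|\hat Q-b^2|$. Otherwise we use $(\hat N-b)^2\le(\hat Q-b^2)^2/b^2$. In both cases the conditional expectation is at most $3v\nu$. Hence
$$\mathbf E_\Sigma(\hat N-b)^2\le3v\nu\le Cv\,K\log(1+p/K). \tag{5}$$
When $\Sigma=I$ we have $b=0$, and the first assertion follows. For the second assertion we distinguish two cases.

*Case $K\ge p$.* Here $\hat S$ contains all pairs. So $\|\Delta\|_{(K)}\le b$, and (5) is enough.

*Case $K<p$.* Choose $S$ with $|S|\le K$ and $\|\Delta_S\|_F=\|\Delta\|_{(K)}$. Let $t$ be the smallest value of $|D^{(1)}_{jl}|$ on $\hat S$. Since $|\hat S|=K^2$,
$$Kt\le\|D^{(1)}_{\hat S}\|_F\le b+\|\Xi^{(1)}\|_{(K^2)}.$$
Outside $\hat S$, the entries of $D^{(1)}$ are at most $t$ in modulus. Thus
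$$\|\Delta\|_{(K)}\le b+\sqrt K\,t+\|\Xi^{(1)}_S\|_F\le2b+K^{-1/2}\|\Xi^{(1)}\|_{(K^2)}+\|\Xi^{(1)}_S\|_F.$$
The last term has second moment at most $Kv$. Also $\log(ep^2/K^2)\le4\log(1+p/K)\le4n$. By Lemma 1(b), the middle term has second moment at most $CvK\log(1+p/K)$. Combining these bounds with (5) finishes the proof. ∎

*Proof of Theorem 2.* By Lemma 3,
$$\frac sk\,K\log(1+p/K)=s^2\log\big(1+p/(ks)\big)\le2\psi\le n.$$
In particular, Theorem 1 applies. Lemma 1(c), used with $\min(2k,p)$, and Lemma 3 give $\mathbf E\Lambda_{2k}(\hat\Sigma-\Sigma)^2\le C\|\Sigma\|^2\lambda^2$. The bound on $\mathbf E_I[\hat T^2]$ follows. For $\Delta\in B_0(s)$, Lemma 2 yields
$$\|\Delta\|-\hat T\le\Lambda_{2k}(\hat\Sigma-\Sigma)+4\sqrt{s/k}\,\big(\|\Delta\|_{(K)}-2\hat N\big),$$
which gives the second bound. ∎

### 4.3. Preliminary lemmas for the proof of Theorem 4

Let $\ell_\Sigma=d\mathbf P_\Sigma/d\mathbf P_I$. We begin with the second moment method. The determinant identity in the next lemma is classical; see Cai and Zhou (2012) or Cai and Ma (2013).

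**Lemma 4.** *If $\|\Delta\|,\|\Delta'\|<1$, then $\mathbf E_I[\ell_\Sigma\ell_{\Sigma'}]=\det(I-\Delta\Delta')^{-n/2}$.*

*Let $\Sigma$ be a random element of $\Theta(s,\tau)$ with $\|\Delta\|<1$, and let $\Gamma$ be an event for this prior. Let $(\Sigma',\Gamma')$ be an independent copy. Then*
$$\mathcal R_{s,\tau}\ge1-\Big(\mathbb E\big[\det(I-\Delta\Delta')^{-n/2}\mathbb 1_{\Gamma\cap\Gamma'}\big]-1+2\,\mathbb P(\Gamma^c)\Big)^{1/2}.$$

**Proof.** The identity is a Gaussian integral, using $\Sigma(\Sigma^{-1}+\Sigma'^{-1}-I)\Sigma'=I-\Delta\Delta'$.

Put $\bar\ell=\mathbb E[\ell_\Sigma\mathbb 1_\Gamma]$. The risk of any test is at least
$$\mathbf E_I\big[\Psi+\bar\ell(1-\Psi)\big]\ge1-\mathbf E_I|\bar\ell-1|.$$
Apply the Cauchy–Schwarz inequality and expand $\mathbf E_I(\bar\ell-1)^2$. ∎

**The prior.** Let $d,M,B$ be positive integers. Put $N=dM$ and assume $2NB\le p$. For $0<\tau\le1/12$, set
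$$\pi=\frac1M=\frac dN,\qquad \mu=\frac\tau d,\qquad \kappa=n\mu^2.$$

We first draw a matrix $G\in\{0,1\}^{N\times N}$. Split its columns into $d$ groups of size $M$, and generate its rows $g_1,\dots,g_N$ in order. Call a column *full* if it already contains $2d$ ones. Each new row has exactly one 1 in each group. Its position is uniform among the columns of the group that are not full, independently across groups.

Fewer than $M/2$ columns of a group are full at any step. So each column is chosen with conditional probability at most $2\pi$. The rows of $G$ sum to $d$ and its columns sum to at most $2d$. Hence $d\le\|G\|\le\sqrt2\,d$.

Next, fix $2N$ disjoint blocks of $B$ coordinates. In each block, choose a coordinate vector and a sign uniformly and independently. The first $N$ signed vectors form the columns of a matrix $U$, and the others form the columns of $V$. Define
$$\Sigma=I+\mu\,(UGV^T+VG^TU^T). \tag{6}$$
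Then $\Sigma\in\Theta(2d,\tau)$, $\|\Delta\|\le\sqrt2\,\tau$ and $1+\tau\le\|\Sigma\|\le2$.

Mark an independent copy by primes. Then $U^TU'=D_\xi$ and $V^TV'=D_\zeta$ are diagonal matrices. Their diagonal entries $\xi_a,\zeta_a$ are i.i.d. and independent of $(G,G')$. Each equals $1$ with probability $1/(2B)$, equals $-1$ with the same probability, and equals $0$ otherwise. The matrix $I-\Delta\Delta'$ has two nontrivial diagonal blocks, with equal determinants. Hence
$$F:=\det(I-\Delta\Delta')^{-n/2}=\det\big(I-\mu^2D_\zeta G'^TD_\xi G\big)^{-n}. \tag{7}$$
Let $J$ be the support of $\zeta$, and put $m=|J|$ and $Z=\sum_b\zeta_b$.

Regard the rows $g_a,g'_a$ as column vectors, and define
$$T_a=\mu^2\sum_{i<a}\xi_i\,g_i'g_i^T,\qquad R_a=(I-D_\zeta T_a)^{-1}D_\zeta=\sum_{j\ge0}(D_\zeta T_a)^jD_\zeta.$$
The absolute row and column sums of $T_a$ are at most $2\mu^2d^2=2\tau^2\le1/2$. So those of $R_a$ are at most 2. Moreover, $R_a$ vanishes outside $J\times J$. The formula for the determinant of a rank-one update turns (7) into
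$$F=\prod_{a=1}^N(1-\mu^2\xi_aw_a)^{-n},\qquad w_a=g_a^TR_a\,g_a'. \tag{8}$$

By the *past* at step $a$ we mean $\zeta$ together with $(\xi_i,g_i,g_i')_{i<a}$. The past determines $R_a$. Let $\bar w_a$ be the conditional mean of $w_a$ given the past. We always have
$$|\bar w_a|\le(2\pi)^2\cdot2m=8\pi^2m. \tag{9}$$

The next two lemmas control one factor of (8), and then the whole product.

**Lemma 5.** *Let $g,g'$ be independent. Suppose each has a single 1 in every group, placed independently across groups, and that their means $u,u'$ have entries at most $2\pi$. Let $H$ vanish outside $J\times J$ and have absolute row and column sums at most $\alpha$. If $\eta\ge\alpha^2e^\alpha$ and $\pi\eta\le1/9$, then*
$$\mathbb E\exp(g^THg')\le\exp\big(u^THu'+20\eta\pi^2m\big).$$

**Proof.** Put $y=Hg'$. Then $\|y\|_\infty\le\alpha$. Since $\|H\|\le\alpha$, we also have $\|y\|_2^2\le\alpha^2\mathbf 1_J^Tg'$. Use independence across groups and the bound $e^x\le1+x+e^\alpha x^2/2$ for $|x|\le\alpha$. This gives
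$$\mathbb E[e^{g^Ty}\mid g']\le\exp\big(u^Ty+\pi e^\alpha\|y\|_2^2\big)\le\exp(z^Tg'),\qquad z=H^Tu+\pi\eta\mathbf 1_J.$$
The vector $z$ vanishes outside $J$. Since $\pi\le1$,
$$\|z\|_\infty\le2\pi\alpha+\pi\eta\le3\sqrt{\pi\eta}\le1.$$
Now use $e^x\le1+x+x^2$ for $|x|\le1$:
$$\log\mathbb Ee^{z^Tg'}\le z^Tu'+2\pi m\|z\|_\infty^2\le u^THu'+2\eta\pi^2m+18\eta\pi^2m.\qquad∎$$

**Lemma 6.** *Suppose that*
$$\eta\ge9\kappa^2e^{3\kappa},\qquad \eta\ge8\kappa\tau^2/d,\qquad \pi\eta\le1/9. \tag{10}$$
*Let $r\ge0$ be a function of $\zeta$, and let $\mathcal E_r$ be the event that $|\bar w_a|\le r$ for all $a$. Then*
$$\mathbb E[F\mathbb 1_{\mathcal E_r}\mid\zeta]\le\exp\Big\{\frac NB\Big(\cosh(\kappa r)\,e^{22\eta\pi^2m}-1\Big)\Big\}.$$

**Proof.** Let $|R_a|$ be the matrix of absolute values of $R_a$. We have $|w_a|\le g_a^T|R_a|g_a'\le2d$, so $\mu^2|w_a|\le1/2$. Recall that $-\log(1-x)\le x+x^2$ for $|x|\le1/2$. For $\xi_a=\pm1$ we obtain
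$$(1-\mu^2\xi_aw_a)^{-n}\le\exp(g_a^THg_a'),\qquad H=\kappa\xi_aR_a+2\kappa\mu^2d\,|R_a|.$$
The absolute row and column sums of $H$ are at most $3\kappa$.

Let $u,u'$ be the conditional means of $g_a,g_a'$. By the computation in (9) and by (10),
$$u^THu'\le\kappa\xi_a\bar w_a+16\kappa\mu^2d\,\pi^2m\le\kappa\xi_a\bar w_a+2\eta\pi^2m.$$
Apply Lemma 5 given the past and $\xi_a$, and then average over $\xi_a$. The conditional mean of the $a$th factor of (8) is at most
$$1+B^{-1}\big(\cosh(\kappa\bar w_a)\,e^{22\eta\pi^2m}-1\big).$$
The indicator $\mathbb 1\{|\bar w_a|\le r\}$ is determined by the past. Multiply each factor by its indicator, and take conditional expectations for $a=N,N-1,\dots,1$. The inequality $1+x\le e^x$ completes the proof. ∎

When $d^2>N$, the bound (9) is too weak, and we need cancellation among the signs $\zeta_b$. In this case, let $\Gamma$ be the event that all column sums of $G$ are less than $2d$ and
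$$\|G-\pi\mathbf 1\mathbf 1^T\|\le6\sqrt N.$$
When $d^2\le N$, let $\Gamma$ be the whole space.

**Lemma 7.** *We have $\mathbb P(\Gamma^c)\le d^2e^{-d/3}+e^{-4d}$. On $\Gamma\cap\Gamma'$, for every $a$,*
$$|\bar w_a|\le2\pi^2|Z|+8\pi\sqrt m.$$

**Proof.** If $d^2\le N$, then $\pi\sqrt m\le d/\sqrt N\le1$, and (9) gives the claim. From now on let $d^2>N$.

Let $G^\circ$ be generated like $G$, but without excluding full columns. The two laws agree on matrices whose column sums are all less than $2d$. So it suffices to bound $\mathbb P(\Gamma^c)$ for $G^\circ$. Each of its column sums is binomial with mean $d$, and reaches $2d$ with probability at most $e^{-d/3}$.

For unit vectors $x,y$, the variable $x^T(G^\circ-\pi\mathbf 1\mathbf 1^T)y$ is a sum of independent centered terms, one for each row and group. The squared lengths of their ranges add up to at most 2. By Hoeffding's inequality, it exceeds $3\sqrt N$ with probability at most $e^{-9N}$. The operator norm is at most twice the maximum of this variable over two $1/4$-nets, each of size at most $9^N$. Hence
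$$\mathbb P(\Gamma^c)\le Ne^{-d/3}+81^Ne^{-9N}.$$
Since $d\le N<d^2$, the first assertion follows.

On $\Gamma\cap\Gamma'$ no column is ever full, so $\bar w_a=\pi^2\,\mathbf 1^TR_a\mathbf 1$. Put $D_a=\operatorname{diag}(\xi_1,\dots,\xi_{a-1},0,\dots,0)$. The series for $R_a$ gives
$$\mathbf 1^TR_a\mathbf 1=Z+\mu^2(G'\zeta)^TQ\,(G\zeta),\qquad Q=(I-\mu^2D_aGD_\zeta G'^T)^{-1}D_a.$$
Here $\|Q\|\le2$. Both $\|G\zeta\|_2^2$ and $\|G'\zeta\|_2^2$ are at most $2\pi^2NZ^2+72Nm$. We now use $\mu^2\pi^2N=\tau^2/N$, $|Z|\le N$ and $\tau\le1/12$:
$$|\bar w_a|\le\pi^2|Z|(1+4\tau^2)+144\tau^2m/N\le2\pi^2|Z|+m/N.$$
Finally, $m/N\le\pi\sqrt m$ because $\sqrt m\le\sqrt N<d$. ∎

### 4.4. Proof of Theorem 4

The risk does not increase with $n$. If $n<\psi$, we may therefore replace $n$ by $\lceil\psi\rceil$, at the cost of a factor $\sqrt2$ in $a_\varepsilon$. So assume that $n\ge\psi$, and write $\tau=A\lambda$ with $A\le1/12$.

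Fix a small $\delta>0$. Choose an integer $c_1\ge2$, depending only on $\delta$, such that for all $B,d\ge c_1$,
$$\sum_{j\ge1}\Big(\frac{e^2\log B}B\Big)^j\le\delta,\qquad d^2e^{-d/3}+e^{-4d}\le\delta. \tag{11}$$

*Case $s<16c_1^2$.* Since $\gamma\le p$, we have $n\tau^2\le\theta\log(1+p)$ with $\theta=(16c_1^2A)^2$. Take $\Sigma=I+\tau e_je_j^T$ with $j$ uniform on $\{1,\dots,p\}$. If $\theta\le1$, then
$$\mathbb E\det(I-\Delta\Delta')^{-n/2}-1\le\frac{e^{n\tau^2}-1}p\le\frac{(1+p)^\theta-1}p\le\theta.$$
Lemma 4 gives the result for $A$ small enough.

*Case $s\ge16c_1^2$.* We use the prior (6) with
$$d=\Big\lfloor\frac s{4c_1}\Big\rfloor,\qquad B=\lceil c_1s\gamma\rceil,\qquad M=\Big\lfloor\frac p{2Bd}\Big\rfloor.$$
Since $L\le p/s$, we have $p/(s\gamma)=\sqrt{ps/L}\ge s$. Together with $B\le2c_1s\gamma$, this shows that $M\ge1$. Also $B,d\ge c_1$ and $2d\le s$. Lemma 3 gives
$$d\le s/4\le\psi\le n,\qquad \log B\ge\frac L2,\qquad N\ge\frac p{4B}\ge\frac{s^2\gamma}{8c_1L}. \tag{12}$$

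Now put $\theta=(8c_1A)^2$, and assume $\theta\le1/12$. Set $\eta=9\kappa^2e^{3\kappa}$. Since $d\ge s/(8c_1)$,
$$\kappa\le\theta\log(1+\gamma)\le\theta\gamma,\qquad \eta\le C\theta^2\min(\gamma^2,\sqrt\gamma)\le C\theta^2\gamma. \tag{13}$$

We check (10). First, $8\kappa\tau^2/d=8\kappa^2d/n\le\eta$. Next, by (12), (13) and Lemma 3,
$$\pi\eta\le Cc_1\theta^2\frac{L}{s\sqrt\gamma}\le Cc_1\theta^2Le^{-(L-1)/4}\le Cc_1\theta^2.$$
So (10) holds for small $A$.

Define $x=4\kappa\pi^2$ and $y=40\eta\pi^2$, and note that $x^2\le y$. By (12) and (13),
$$(x+y)N=(4\kappa+40\eta)\frac{d^2}N\le Cc_1\theta L,\qquad \frac{yN^2}{B^2}=\frac{40\eta d^2}{B^2}\le C\theta^2.$$
Thus, when $A$ is below a constant depending only on $\delta$,
$$(x+y)N\le\tfrac12\log B,\qquad yN^2/B^2\le\delta. \tag{14}$$

We apply Lemmas 6 and 7 with $r=2\pi^2|Z|+8\pi\sqrt m$. By convexity, $\cosh(t+t')\le\cosh(2t)\,e^{2t'^2}$. Since $128\kappa^2\le15\eta$, we obtain
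$$\mathbb E[F\mathbb 1_{\Gamma\cap\Gamma'}\mid\zeta]\le W:=\exp\Big\{\frac NB\big(\cosh(xZ)\,e^{ym}-1\big)\Big\}.$$
It remains to average over $\zeta$. The variable $m$ is binomial with parameters $N$ and $1/B$. Given $m$, the variable $Z$ is a sum of $m$ independent signs. We treat small and large values of $m$ separately.

Suppose that $m\le N/\log B$. Then $x|Z|+ym\le1/2$ by (14), and so
$$\cosh(xZ)\,e^{ym}-1\le x^2Z^2+2ym.$$
For $t=Nx^2/B$ we have $tm\le\log^2(B)/(4B)\le1/4$. Hence
$$\mathbb E[e^{tZ^2}\mid m]\le(1-2tm)^{-1/2}\le e^{2tm}.$$
Also $4Ny/B\le2\log(B)/B\le1$. It follows that
$$\mathbb E\big[W\mathbb 1\{m\le N/\log B\}\big]\le\mathbb E\,e^{4Nym/B}\le e^{8yN^2/B^2}\le e^{8\delta}.$$

Suppose that $m>N/\log B$. Then (14) gives $W\le e^{N/\sqrt B}\le e^m$. For $j>N/\log B$,
$$\mathbb P(m=j)\le\Big(\frac{eN}{jB}\Big)^j\le\Big(\frac{e\log B}B\Big)^j.$$
By (11), this range contributes at most $\delta$ to $\mathbb EW$.

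Lemma 4, Lemma 7 and (11) now give
$$\mathcal R_{s,\tau}\ge1-\big(e^{8\delta}-1+3\delta\big)^{1/2}.$$
This is at least $1-\varepsilon$ for $\delta$ small enough. In both cases the prior is supported on matrices with $1+\tau\le\|\Sigma\|\le2$. ∎

### 4.5. Proof of Theorem 6

Fix a small $\delta>0$. Put $\omega=\sqrt{D\log(ep)}$ and
$$d=\big\lfloor\min\big(s/2,\ c_2\sqrt{p/\omega}\big)\big\rfloor,$$
where $c_2>0$ is small and depends only on $\delta$.

If $d=0$, then $n\tau^2\le a\max(4,c_2^{-2})$. Take $\Pi$ to be the point mass at $I+\tau e_1e_1^T$. Its chi-square divergence from $\mathbf P_I$ is at most $e^{n\tau^2}-1$. For small $a$, the claim follows from the Cauchy–Schwarz inequality.

Let $d\ge1$. Take for $\Pi$ the prior (6) with $B=d$ and $M=\lfloor p/(2d^2)\rfloor$. Then $M\ge\omega/(4c_2^2)$. We choose $c_2$ so that $M\ge e^2$ and $M^2\ge2\omega^2+\log(1/\delta)$. By decreasing $a$, we can make $\kappa=n\tau^2/d^2$ as small as we wish and ensure $n\tau^2\le p$. In particular, (10) holds with $\eta=\kappa$.

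The Ornstein–Uhlenbeck operator with correlation $\rho$ maps $\ell_{I+\Delta}$ to $\ell_{I+\rho^2\Delta}$. It multiplies the Hermite component of degree $j$ by $\rho^j$. Define $F_j$ by
$$\sum_{j\ge0}F_jz^j=\det(I-zY)^{-n}=\exp\Big(n\sum_{i\ge1}\frac{z^i\operatorname{tr}Y^i}i\Big),\qquad Y=\mu^2D_\zeta G'^TD_\xi G.$$
By Lemma 4 and (7), $F_j$ is the inner product of the components of degree $2j$ of $\ell_\Sigma$ and $\ell_{\Sigma'}$. The odd components vanish. By the Cauchy–Schwarz inequality, it is thus enough to show that $\mathbb E\sum_{j\le D}F_j\le1+\varepsilon^2$.

Each $F_j$ is a polynomial in $(\xi,\zeta)$ with nonnegative coefficients. By symmetry of the signs, $\mathbb E[F_j\mid J]\ge0$. Therefore
$$\sum_{j\le D}\mathbb E[F_j\mid J]\le\mathbb E[F\mid J].$$

Suppose that $m\le M^2$. Then (9) gives $|\bar w_a|\le8\pi\sqrt m$ for all $a$. Since $N/B=M$, Lemma 6 yields, for $\kappa\le1/52$,
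$$\mathbb E[F\mid\zeta]\le\exp\big\{M(e^{26\kappa\pi^2m}-1)\big\}\le e^{52\kappa\pi m}.$$
The variable $m$ is binomial with mean $M=1/\pi$. So this range contributes at most $e^{104\kappa}$.

For the remaining range, note that $Y$ has $N$ eigenvalues, each of modulus at most $2\tau^2$. Hence $|F_j|\le(2\tau^2nN)^j\le p^{2j}$, and $\sum_{j\le D}|F_j|\le e^{2\omega^2}$. Chernoff's bound gives
$$\mathbb P(m>M^2)\le(e/M)^{M^2}\le e^{-M^2}.$$
So this range contributes at most $\delta$.

Altogether, $\mathbb E\sum_{j\le D}F_j\le e^{104\kappa}+\delta$. This is at most $1+\varepsilon^2$ when $\delta$ and $a$ are small enough. ∎
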